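\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Cos}{\mathsf{Cos}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\RM}{\mathsf{RotaMap}}
\newcommand{\BRM}{\mathsf{BiRoMap}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Vertex-rotary maps and corners]{Locally Finite Vertex-Rotary Maps and their Corner Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Praeger and Song proved that a locally finite $G$-vertex-rotary map with rotary pair $(a,z)$ is one of two explicit maps: a rotary map of face length $|az|$, or a bi-rotary map of face length $2|zz^a|$. We give a short self-contained proof. The group $G$ acts regularly on the corners of the map, and the four corners along an edge are $1,a$ at one end and $z,az$ at the other. The two sides of the edge match the first pair with the second. There are two such matchings, and they give the two maps. The same description shows that both maps exist.

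\medskip\noindent
{\it Keywords:} rotary maps, bi-rotary maps, coset graphs, corners.

\medskip\noindent
{\it Math. Subj. Class.:} 20B25, 05C25, 05C10
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Graphs in this paper are connected and have no loops. They may be infinite and may have multiple edges, but the set $E(\alpha)$ of edges at any vertex $\alpha$ is finite. An \emph{arc} is an incident vertex--edge pair $(\alpha,e)$. Groups act on the right, and $[G:H]$ is the set of right cosets of $H$ in $G$. Our purpose is to give a short proof of the classification of vertex-rotary maps by Li, Praeger and Song \cite[Theorem~1.9]{LPS}. We begin with the objects that occur in it.

\subsection{Coset graphs}\label{ss:coset}
A \emph{rotary pair} for a group $G$ is a generating pair $(a,z)$ with $|a|$ finite, $|z|=2$ and $z\notin\gen a$. Throughout we write
\[
H=\gen a,\qquad J=\gen z,\qquad t=zz^a,\qquad W=\gen{z,z^a},
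\]
and we consider only rotary pairs with
\begin{equation}\label{e:nondeg}
|a|\geq3\quad\text{and}\quad |G:H|\geq3.
\end{equation}
Then $H$ is not normal in $G$, and in particular $z^a\neq z$. So $W=\gen t\cup z\gen t$ is dihedral of order $2|t|$, possibly infinite.

The \emph{coset graph} $\Cos(G,H,J)$ has vertex set $[G:H]$ and edge set $[G:J]$, two cosets being incident when they meet. Thus the edge $Jg=\{g,zg\}$ joins $Hg$ to $Hzg$. In \cite[Constructions~4.1 and~4.3]{LPS} faces are added to this graph in two ways.

\begin{construction}\label{c:maps}
(a) Suppose that $m=|az|$ is finite, and put
\[
C(az)=\bigl(J,\ Jaz,\ \dots,\ J(az)^{m-1}\bigr).
\]
The faces of $\RM(G,a,z)$ are the cosets $\gen{az}g$. Such a face is incident with the vertices and edges that it meets, and has boundary cycle $C(az)g$.

(b) Suppose that $\ell=|t|$ is finite, and put
\[
C(t)=\bigl(J,\ Ja,\ Jt,\ Jat,\ \dots,\ Jt^{\ell-1},\ Jat^{\ell-1}\bigr).
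\]
The faces of $\BRM(G,a,z)$ are the translates $C(t)g$, taken up to cyclic shift and reversal. Each is its own boundary cycle, and is incident with the vertices and edges on it.
\end{construction}

We do not assume in advance that these data define maps, or that the edges listed are distinct.

\subsection{Graph embeddings}\label{ss:embed}
A \emph{locally finite map} $\calM=(V,E,F)$ is a $2$-cell embedding of a graph $\Gamma=(V,E)$ in a surface without boundary, not necessarily compact, in which each face has finitely many edges. Cutting the surface along $\Gamma$ turns each face $f$ into a polygon, whose vertices and edges we call \emph{corners} and \emph{sides}. Each corner lies \emph{at} a vertex of $\Gamma$, between two edges that are consecutive around that vertex. Each side lies \emph{over} an edge of $\Gamma$, and there are two sides over each edge.

Going once round the polygon gives a closed walk $C(f)$ in $\Gamma$, the \emph{boundary cycle} of $f$, defined up to starting point and direction. Its length is the \emph{face length}. Isomorphisms and automorphisms of maps preserve vertices, edges, faces, incidence and boundary cycles.

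\begin{definition}[{\cite[Definition~1.5]{LPS}}]
Let $G\leq\Aut\calM$. The map $\calM$ is \emph{$G$-vertex-rotary} if $G$ is transitive on arcs and $G_\alpha$ induces a cyclic group on $E(\alpha)$. Such a map is \emph{$G$-rotary} if the stabiliser of a face induces a cyclic group on the edges of that face, and \emph{$G$-bi-rotary} otherwise.
\end{definition}

We work under \cite[Hypothesis~1.7]{LPS}, with $|F|\geq3$ relaxed to $|F|\geq2$ and with the choice of $a$ made explicit.

\begin{hypothesis}\label{hyp}
The map $\calM$ is locally finite and $G$-vertex-rotary, with $|V|\geq3$ and $|F|\geq2$. The edge $e$ has ends $\alpha,\beta$, and its sides belong to the faces $f,f'$. The rotary pair $(a,z)$ for $G$ satisfies $G_\alpha=\gen a$, $G_e=\gen z$ and $|a|\geq3$. The generator $a$ is the one-step rotation about $\alpha$ which carries $f$ across $e$ to $f'$.
\end{hypothesis}

\begin{remark}\label{r:hyp}
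(a) The last sentence of the hypothesis puts no restriction on $\calM$ or $G$. Indeed $G_\alpha$ is cyclic of order at least $3$, is regular on $E(\alpha)$, and preserves the cyclic order of $E(\alpha)$ up to reversal; so it is the full group of rotations. In \cite{LPS} the choice is written as $f^a=f'$, and it is used in our sense in the proof of \cite[Proposition~5.1]{LPS}. It must be read in this sense, by Example~\ref{x:gl}.

(b) Since $|F|\geq2$, some edge lies on two different faces, and hence every edge does. So $f\neq f'$, and no boundary cycle repeats an edge.

(c) Nothing is lost by listing only the edges of a boundary cycle. As $H$ is not normal, $a$ moves $\beta=\alpha^z$, so $e$ shares only the vertex $\alpha$ with $e^{a^{\pm1}}$. Hence the edge sequences of $f$, of $f'$ and of their images under $G$ determine the vertex sequences, and have length at least $3$.
\end{remark}

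\begin{theorem}[Li, Praeger and Song]\label{thm}
Under Hypothesis~$\ref{hyp}$, one of the following holds.
\begin{enumerate}
\item[(a)] The involution $z$ interchanges $f$ and $f'$, the order $|az|$ is finite, and $\calM$ is $\RM(G,a,z)$. It is $G$-rotary, of face length $|az|$.
\item[(b)] The involution $z$ fixes $f$ and $f'$, the order $|zz^a|$ is finite, and $\calM$ is $\BRM(G,a,z)$. It is $G$-bi-rotary, of face length $2|zz^a|$.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{s:corner} and~\ref{s:maps} and quotes no result from the literature. Section~\ref{s:cons} gives the converse, that both constructions always yield maps, and Section~\ref{s:ex} gives two examples. Neither of these sections is needed for Theorem~\ref{thm}.

\begin{remark}\label{r:earlier}
(a) The proof in \cite{LPS} starts inside the graph $\Gamma$. A case analysis shows that $C(az)$ and $C(t)$ have distinct edges and finds their stabilisers (Lemmas~3.5 and~3.6 there). Each edge is then shown to lie on exactly two translates (Corollary~3.8, Propositions~4.2 and~4.4), and the translates are compared with the faces of $\calM$ (Proposition~5.1). We keep the division into cases according to the action of $z$. However, we follow a face through its corners, which have trivial stabilisers. Distinct group elements are then distinct corners, and there are no coincidences to exclude. Each face is a coset, so its length, its stabiliser and its incidences are read off together.

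(b) Another route is the algebraic theory of maps \cite{JS,BS}, in which a map is a permutation representation on flags. Rotary and bi-rotary maps then come from two subgroups of index $2$ in an extended triangle group; see \cite{BCS}, \cite[Section~2]{JeS}, and the account in \cite[Section~4]{Jones} of the fourteen types of Graver and Watkins \cite{GW}. There $G$ has two orbits on flags, and the result must be translated back into boundary cycles. We use a single regular orbit, and need no monodromy group, presentation or covering. Nor do we use Petrie duality \cite{Wilson}, which exchanges the two kinds of map but can turn finite faces into infinite ones.

(c) The ingredients of our proof are familiar. Naming the points of a regular orbit by group elements is Sabidussi's method of recognising Cayley graphs \cite{Sab}, and Reade Jeans \cite{RJ} applies it to corners for a different class of maps, the edge-biregular ones. The two matchings below are the untwisted and twisted bands of topological graph theory \cite[Chapter~3]{GT}. On an oriented surface corners correspond to arcs, and our treatment of case~(a) becomes the classical one of \cite{JS}. What we add is the observation that, once phrased in terms of corners, this argument needs no orientation and proves the whole theorem.
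\end{remark}

\section{Corner graphs}\label{s:corner}

The \emph{corner graph} $\Delta(\calM)$ of a map is the disjoint union of the boundaries of its polygons, with each side labelled by the edge over which it lies. Its components correspond to the faces, and the labels round a component form the boundary cycle. There will be just two possibilities for it.

\begin{construction}\label{c:delta}
Let $(a,z)$ be a rotary pair for $G$ satisfying \eqref{e:nondeg}. The graphs $\Delta_+$ and $\Delta_-$ have vertex set $G$. For each coset $Jg$ they have two sides with label $Jg$, namely
\[
\begin{array}{lll}
\{g,\,azg\}\ \text{ and }\ \{ag,\,zg\}&\text{in}&\Delta_+,\\[3pt]
\{g,\,zg\}\ \text{ and }\ \{ag,\,azg\}&\text{in}&\Delta_-.
\end{array}
\]
Replacing $g$ by $zg$ gives the same two sides, and $G$ acts on both graphs by right multiplication.
\end{construction}

\begin{lemma}\label{l:comp}
In both graphs each $x\in G$ lies on exactly two sides, labelled $Jx$ and $Ja^{-1}x$. Moreover, the following hold.
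\begin{enumerate}
\item[(a)] The component of $\Delta_+$ containing $1$ has vertex set $\gen{az}$. If it is finite, then the labels round it form $C(az)$.
\item[(b)] The component of $\Delta_-$ containing $a$ has vertex set $aW$. If it is finite, then the labels round it form $C(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ends of the two sides labelled $Jg$ are the four elements of $Jg\cup aJg$, which are distinct as $a\notin J$. This gives the first assertion. Since $za=azt$, for every integer $i$ we have the steps
\[
(az)^i\xrightarrow{\ J(az)^i\ }(az)^{i+1}\ \text{ in }\Delta_+,
\qquad
azt^i\xrightarrow{\ Jt^i\ }at^i\xrightarrow{\ Jat^i\ }azt^{i+1}\ \text{ in }\Delta_-.
\]
In each graph these steps join up into a two-way infinite walk. Consecutive labels differ, because each of $J=Jaz$, $J=Ja$ and $Ja=Jt$ would give $a\in J$. So the walk never turns back, and as the valency is $2$ it runs through a whole component in order. Its vertices form the set $\gen{az}$ in the first case, and $az\gen t\cup a\gen t=aW$ in the second. If this set is finite, then one circuit takes $|az|$ or $|W|=2|t|$ steps respectively, with the labels displayed.
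\end{proof}

\section{Vertex-rotary maps}\label{s:maps}

\begin{proof}[Proof of Theorem~$\ref{thm}$]
Identify $\alpha^g$ with $Hg$ and $e^g$ with $Jg$. Since $z$ fixes $e$ but not $\alpha$, we have $\beta=\alpha^z$. So $Jg$ joins $Hg$ to $Hzg$, and $\Gamma=\Cos(G,H,J)$.

There are $|H:H\cap J|=|a|\geq3$ edges at each vertex. Hence a corner is determined by its vertex and its two edges, and $G$ acts on $\Delta(\calM)$. The stabiliser $G_\alpha=\gen a$ permutes the $|a|$ corners at $\alpha$ regularly, and $G$ is transitive on $V$. Therefore \emph{$G$ is regular on corners}. Let $\kappa$ be the corner of $f$ at $\alpha$ next to $e$, and identify the corner $\kappa^g$ with $g$. The corners at the vertex $Hg$ are then the elements of $Hg$.

The corners next to $e$ at $\alpha$ are $1$, which lies in $f$, and $a$, which lies in $f'$. Applying $z$, the corners next to $e$ at $\beta$ are $z$, in $f^z$, and $az$, in $(f')^z$. So the two sides over $e$ are
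\[
\begin{array}{ll}
\{1,az\}\text{ and }\{a,z\}&\text{if $z$ interchanges $f$ and $f'$},\\[3pt]
\{1,z\}\text{ and }\{a,az\}&\text{if $z$ fixes $f$ and $f'$};
\end{array}
\]
see Figure~\ref{fig}. Translating by $G$, we obtain $\Delta(\calM)=\Delta_+$ in the first case and $\Delta(\calM)=\Delta_-$ in the second. Since $G$ is transitive on corners, it is transitive on faces. It remains to read off Lemma~\ref{l:comp}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \xx/\upc/\dnc/\sg in {0/az/z/+, 7/z/az/-}{
\begin{scope}[xshift=\xx cm]
\draw[thick] (-0.6,1)--(0,0)--(-0.6,-1) (0,0)--(4,0) (4.6,1)--(4,0)--(4.6,-1);
\fill (0,0) circle (2.5pt);
\fill (4,0) circle (2.5pt);
\node at (-0.45,0) {$\alpha$};
\node at (4.45,0) {$\beta$};
\node (A) at (0.25,0.55) {$1$};
\node (B) at (0.25,-0.55) {$a$};
\node (C) at (3.7,0.55) {$\upc$};
\node (D) at (3.7,-0.55) {$\dnc$};
\draw[dashed] (A)--(C) node[midway,above] {$f$};
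\draw[dashed] (B)--(D) node[midway,below] {$f'$};
\node[fill=white] at (2,0) {$e$};
\node at (2,-1.8) {$\Delta_{\sg}$};
\end{scope}}
\end{tikzpicture}
\caption{The two matchings of the corners next to $e$.}\label{fig}
\end{figure}

(a) In the first case the corners of $f$ form the subgroup $\gen{az}$. So $|az|$ is the face length, and is finite; also $C(f)=C(az)$ and $G_f=\gen{az}$. In particular $\calM$ is $G$-rotary. Regarded as sets of corners, the faces are the right cosets of $\gen{az}$. A face is incident with the vertex $Hg$ exactly when it contains a corner in $Hg$. It is incident with the edge $Jg$ exactly when it contains $g$ or $zg$, since these corners lie one on each side over $Jg$. Thus $\calM=\RM(G,a,z)$.

(b) In the second case the corners of $f'$ form the coset $aW$. So $|W|=2|zz^a|$ is the face length, and is finite; also $C(f')=C(t)$ and $G_{f'}=W$. The boundary cycles are therefore the translates $C(t)g$. Each determines its corners, and hence its face. Thus $\calM=\BRM(G,a,z)$. Finally, the stabilisers $\gen z$ and $\gen{z^a}$ of the edges $e$ and $e^a$ meet trivially. So the non-cyclic group $W$ is faithful on the edges of $f'$, and $\calM$ is $G$-bi-rotary.
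\end{proof}

\section{Construction of rotary and bi-rotary maps}\label{s:cons}

Lemma~\ref{l:comp} also gives the existence statements of \cite[Propositions~4.2 and~4.4]{LPS} in a single argument. The gluing of discs is the usual one, as used there.

\begin{proposition}\label{p:exist}
Let $(a,z)$ be a rotary pair for $G$ satisfying \eqref{e:nondeg}. If $|az|$ is finite, then $\RM(G,a,z)$ is a map satisfying Hypothesis~$\ref{hyp}$. If $|zz^a|$ is finite, then so is $\BRM(G,a,z)$.
\end{proposition}

\begin{proof}
The graph $\Gamma=\Cos(G,H,J)$ is connected as $G=\gen{a,z}$, and $G$ is regular on its arcs as $H\cap J=1$. Let $\Delta$ be $\Delta_+$ or $\Delta_-$ respectively. By Lemma~\ref{l:comp} and the transitivity of $G$ on corners, every component of $\Delta$ is a finite polygon. A side labelled $Jg$ joins an element of $Hg$ to an element of $Hzg$. So we may project $\Delta$ to $\Gamma$, sending $x$ to $Hx$ and each side to its label. Attach a disc to $\Gamma$ along the projection of each component.

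There are two sides over each edge. The corners at $Hg$ are the elements $a^ig$, and $a^ig$ lies between the edges $Ja^{i-1}g$ and $Ja^ig$, so these corners fit together into a single disc about $Hg$. We have therefore built a surface, and on it a locally finite map with corner graph $\Delta$. The group $G$ acts on this map, with $a$ as a one-step rotation about $H$.

If there were only one face, then $G$ would equal $\gen{az}$ or $W$. In a cyclic or dihedral group every cyclic subgroup of order at least $3$ is normal, whereas $H$ is not. So Hypothesis~\ref{hyp} holds, with $f$ and $f'$ the faces containing the corners $1$ and $a$. By the proof of Theorem~\ref{thm}, the map is $\RM(G,a,z)$ or $\BRM(G,a,z)$ respectively.
\end{proof}

\section{Two explicit examples}\label{s:ex}

A face may have several corners at one vertex. The first example shows that, for this reason, the equation $f^a=f'$ alone does not single out the generator needed in Theorem~\ref{thm}.

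\begin{example}\label{x:gl}
Let $G=\gen{a,z}\leq\mathrm{GL}_2(3)$, where
\[
a=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad
z=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
Then $a^4=(az)^3=-I$, with $|a|=8$ and $|az|=6$. So $24$ divides $|G|$, and $\RM(G,a,z)$ has at least three vertices and at least four faces, each of length $6$. Put $b=a^5=-a$. Then $(b,z)$ is a rotary pair with $G_\alpha=\gen b$, and $f^b=f^a=f'$ because $-I\in\gen{az}=G_f$. The involution $z$ interchanges $f$ and $f'$, but $|bz|=3$ is not the face length.
\end{example}

Since $G$ is regular on corners, $f$ has exactly $|G_\alpha\cap G_f|$ corners at $\alpha$, and similarly for $f'$. So the boundary cycles have no repeated vertex precisely when $H\cap\gen{az}=1$ in case~(a), and $H\cap W=1$ in case~(b). The second condition cannot be replaced by faithfulness of $G$ on $V\cup F$, which is the criterion stated in \cite[Corollary~1.10]{LPS}.

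\begin{example}\label{x:s3}
Let $G=\mathrm{S}_3\times\gen c$ with $|c|=3$, and let $a=(1\,2)c$ and $z=(2\,3)$. Then $|a|=6$ and $W=\mathrm{S}_3$. So $\BRM(G,a,z)$ has three vertices and three faces of length $6$, and every boundary cycle repeats a vertex. The kernels of $G$ on $V$ and on $F$ are $\gen c$ and $\mathrm{S}_3$, so $G$ is faithful on $V\cup F$.
\end{example}

\end{document}
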